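\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ec}{\prec_\exists}
\newcommand{\nec}{\not\prec_\exists}

\begin{document}

\title{Frobenius twists of rational places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knaf and Kuhlmann proved that a large field becomes existentially closed, after a finite purely inseparable constant extension, in any function field with a rational place. Fehm asked whether finite generation is necessary here. For each field of finite imperfection degree, we show that a positive answer is equivalent to hypothesis (R4), in which no constant extension is allowed. We do not decide (R4) itself.
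\end{abstract}

\tableofcontents

\section{Introduction}
This note concerns a hypothesis which serves as a substitute for local uniformisation in the model theory of henselian fields. Let $K$ be a field of characteristic $p>0$. By a \emph{rational place} of an extension $F/K$ we mean a valuation on $F$, of arbitrary rank, which is trivial on $K$ and has residue field $K$. We write $K\ec F$ when $K$ is existentially closed in $F$ in the language of rings, and consider the following property of $K$:
\[
(\mathrm{R4})_K\qquad\text{$K\ec F$ for every extension $F/K$ with a rational place.}
\]
Hypothesis (R4) of S.~Anscombe, P.~Dittmann and A.~Fehm \cite{ADF} asserts this for every field which is large in the sense of F.~Pop. It is a consequence of local uniformisation \cite[Prop.~2.3]{ADF}, and F.-V.~Kuhlmann proved it for perfect large fields \cite[Thm.~17]{Ku}.

For imperfect fields, H.~Knaf and Kuhlmann \cite{KK} obtained the following approximation. Suppose that $K$ is large and that $F/K$ is \emph{finitely generated} and has a rational place. Then there is a finite purely inseparable extension $K'/K$ such that $K''\ec FK''$ for every algebraic extension $K''/K'$. Consequently $K\ec KF^{p^n}$ for some $n$. Their Open Problem~2, due to Fehm, asks whether these two conclusions hold without finite generation.

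Both conclusions appear weaker than (R4), since $K'$ and $n$ may depend on $F$. Our first theorem shows that they are not weaker when $[K:K^p]$ is finite, for example when $K=\mathbb F_p((t))$:

\begin{theorem}\label{thm_equiv}
Let $K$ be a field of characteristic $p$ with $[K:K^p]<\infty$. The following are equivalent, where $F$ runs over all extensions of $K$ with a rational place:
\begin{enumerate}[\rm(i)]
\item $(\mathrm{R4})_K$ holds.
\item For each $F$ there is a finite purely inseparable extension $K'/K$ such that $K''\ec FK''$ for all algebraic extensions $K''/K'$.
\item For each $F$ there is a finite purely inseparable extension $K'/K$ such that $K'\ec FK'$.
\item For each $F$ there is an integer $n\ge0$ such that $K\ec KF^{p^n}$.
\item $(\mathrm{R4})_{K'}$ holds for some finite purely inseparable extension $K'/K$.
\item $(\mathrm{R4})_{K'}$ holds for every finite purely inseparable extension $K'/K$.
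\end{enumerate}
\end{theorem}

There is also a quantitative form, involving only function fields. Let $n_K(d)$ be the least $n\ge0$ such that $K\ec KF^{p^n}$ for every finitely generated extension $F/K$ of transcendence degree $\le d$ with a rational place. Set $n_K(d)=\infty$ if there is no such $n$.

\begin{theorem}\label{thm_growth}
Suppose that $[K:K^p]=p^e$, where $1\le e<\infty$. Then exactly one of the following holds:
\begin{enumerate}[\rm(i)]
\item $(\mathrm{R4})_K$ holds, and $n_K(d)=0$ for all $d$.
\item There is an integer $m\ge1$ such that $p^{n_K(d)}>(d/m)^{1/e}$ for all $d\ge m$.
\end{enumerate}
In particular, $(\mathrm{R4})_K$ follows from $\liminf_{d\to\infty}p^{n_K(d)}/d^{1/e}=0$.
\end{theorem}

These results fall short of a yes-or-no answer to Fehm's question. They identify it with (R4), one field at a time, in finite imperfection degree. They say nothing in infinite imperfection degree.

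The proofs replace $F$ by a larger field $N$ which still has a rational place and satisfies $N=KN^p$. Twisting such a field by Frobenius does not change it. The ingredients are classical: maximal immediate extensions are due to W.~Krull \cite{Kr}, relative perfection was studied by K.~Kato \cite{Ka}, and the coordinates in Section~\ref{ss_growth} are the usual $\lambda$-functions of the model theory of imperfect fields. The passage between constant extensions and Frobenius twists is taken from \cite{KK}.

\subsubsection*{Layout of the paper}
Section~\ref{s_prelim} constructs the field $N$. Theorems~\ref{thm_equiv} and~\ref{thm_growth} are proved in Section~\ref{s_main}. Section~\ref{s_add} shows that the construction can fail in infinite imperfection degree.

\section{Preliminaries}\label{s_prelim}
All fields have characteristic $p$, and $q$ always denotes a power of $p$.

\subsection{Constant extensions}
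Inequations can be replaced by equations after adding variables. Hence $K\ec F$ if and only if every finite system of polynomial equations over $K$ with a solution in $F$ has a solution in $K$.

\begin{lemma}\label{lem_constant}
Let $v$ be a rational place of $F/K$, and let $L/K$ be algebraic. Then $F\otimes_KL$ is a field, and $v$ extends to a rational place of this field over $L$.
\end{lemma}
\begin{proof}
Let $\mathcal O\subseteq F$ be the valuation ring and $\mathfrak m$ its maximal ideal. Choose a $K$-basis $(b_i)$ of $L$ and set
\[
w\Bigl(\sum_i x_i\otimes b_i\Bigr):=\min_i v(x_i).
\]
This function satisfies the ultrametric inequality, and $w(ax)=v(a)+w(x)$ for $a\in F$. Its elements of value zero are those elements of $\mathcal O\otimes_KL$ with non-zero image in
\[
(\mathcal O\otimes_KL)/(\mathfrak m\otimes_KL)=L.
\]
They are therefore closed under multiplication. Every non-zero element of $F\otimes_KL$ is an $F^\times$-multiple of one of them, so $w(xy)=w(x)+w(y)$ for all $x,y$.

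Thus $F\otimes_KL$ is a domain. It is integral over $F$, hence a field, and $w$ is the required valuation.
\end{proof}

We denote the field of the lemma by $FL$.

\begin{lemma}\label{lem_weil}
Suppose that $F/K$ has a rational place and that $L/K$ is finite. If $K\ec F$, then $L\ec FL$.
\end{lemma}
\begin{proof}
Expand the unknowns and coefficients of a polynomial system over $L$ in a $K$-basis of $L$. This gives a system over $K$, its Weil restriction. The solutions of the new system in $K$ and in $F$ correspond to those of the original system in $L$ and in $F\otimes_KL$ respectively.
\end{proof}

\subsection{Relatively perfect extensions}
\begin{definition}
An extension $N/K$ with a rational place is \emph{relatively perfect} if $N=KN^p$.
\end{definition}

For such an extension, iteration gives $N=KN^q$ for every $q$. Taking $q$-th roots and using Lemma~\ref{lem_constant}, we obtain
\begin{equation}\label{eq_perfect}
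N\otimes_KK^{1/q}=N^{1/q}.
\end{equation}

We use two standard facts from valuation theory, both valid in arbitrary rank. Firstly, every valued field has an immediate extension which is \emph{maximal}, that is, which has no proper immediate extension \cite{Kr}. Here \emph{immediate} means that the value group and residue field are unchanged. Secondly, a maximal valued field is henselian and defectless: the degree of any finite extension is the product of its ramification index and its residue degree \cite[\S31]{Wa}.

\begin{proposition}\label{prop_hull}
Assume that $[K:K^p]<\infty$, and let $v$ be a rational place of $F/K$. Then there is a valued field extension $N$ of $(F,v)$ which has residue field $K$ and is relatively perfect over $K$.
\end{proposition}
\begin{proof}
The valuation extends uniquely to the perfect closure of $F$. By Zorn's lemma, there is a maximal intermediate field $F_1$ among those with residue field $K$. Let $\Gamma$ be its value group.

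We claim that $\Gamma=p\Gamma$. Otherwise choose $a\in F_1^\times$ with $v(a)\notin p\Gamma$. The extension $F_1(a^{1/p})/F_1$ then has degree $p$ and ramification index $p$. By the fundamental inequality its residue field is still $K$, contradicting the choice of $F_1$.

Let $N$ be a maximal immediate extension of $F_1$. The field $N^{1/p}$ has value group $p^{-1}\Gamma=\Gamma$ and residue field $K^{1/p}$. Since $N$ is defectless, every finite subextension of $N^{1/p}/N$ has degree at most $[K^{1/p}:K]$. Therefore
\[
[N^{1/p}:N]\le[K^{1/p}:K].
\]
By Lemma~\ref{lem_constant}, the subextension $NK^{1/p}/N$ has degree exactly $[K^{1/p}:K]$. This number is finite, so $N^{1/p}=NK^{1/p}$. Taking $p$-th powers gives $N=N^pK$.
\end{proof}

Relatively perfect extensions descend along finite purely inseparable extensions of the base:

\begin{lemma}\label{lem_descent}
Let $K'/K$ be finite and purely inseparable, and let $N'/K'$ be a relatively perfect extension with a rational place. Then there is an extension $N/K$ with a rational place such that $NK'\cong N'$ over $K'$.
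\end{lemma}
\begin{proof}
Choose $q$ with $(K')^q\subseteq K$. Frobenius transports the rational place of $N'/K'$ to one of $(N')^q/(K')^q$. The extension $K/(K')^q$ is algebraic, so Lemma~\ref{lem_constant} shows that
\[
N:=(N')^q\otimes_{(K')^q}K
\]
is a field with a rational place over $K$. By the same lemma,
\[
N\otimes_KK'=(N')^q\otimes_{(K')^q}K'
\]
is a field. Multiplication maps it onto $K'(N')^q=N'$, and is therefore an isomorphism.
\end{proof}

\section{The main theorems}\label{s_main}
Throughout this section we assume that $[K:K^p]=p^e<\infty$.

\subsection{Removing the constant extension}
For relatively perfect fields, a finite purely inseparable constant extension has no effect on existential closedness:

\begin{proposition}\label{prop_invariance}
Let $N/K$ be a relatively perfect extension with a rational place, and let $K'/K$ be finite and purely inseparable. Then $K\ec N$ if and only if $K'\ec NK'$.
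\end{proposition}
\begin{proof}
The forward implication is Lemma~\ref{lem_weil}. For the converse, choose $q$ with $K'\subseteq K^{1/q}$. The extension $K^{1/q}/K'$ is finite, since $[K^{1/q}:K]=q^e$. Moreover $NK'/K'$ has a rational place by Lemma~\ref{lem_constant}. Applying Lemma~\ref{lem_weil} over $K'$, followed by (\ref{eq_perfect}), gives
\[
K^{1/q}\ec NK^{1/q}=N^{1/q}.
\]
The $q$-th power map is an isomorphism $N^{1/q}\to N$ carrying $K^{1/q}$ onto $K$. Hence $K\ec N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_equiv}]
(i)$\Rightarrow$(ii): Take $K'=K$. A polynomial system over $K''$, together with a solution in $FK''$, is defined over a finite subextension of $K''/K$. Lemma~\ref{lem_weil} applies to this subextension.

The implication (ii)$\Rightarrow$(iii) is immediate, and (i)$\Rightarrow$(iv) holds with $n=0$.

(iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i): Let $F/K$ have a rational place, and choose $N\supseteq F$ as in Proposition~\ref{prop_hull}. If (iii) holds, apply it to $N$; Proposition~\ref{prop_invariance} then gives $K\ec N$. If (iv) holds, apply it to $N$ to obtain $K\ec KN^{p^n}=N$. In both cases $K\ec F$.

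(i)$\Rightarrow$(vi): Let $K'/K$ be finite and purely inseparable, and let $F'/K'$ have a rational place. We have $[K':(K')^p]=p^e$, so Proposition~\ref{prop_hull} embeds $F'$ in a relatively perfect extension $N'/K'$ with a rational place. By Lemma~\ref{lem_descent}, $N'\cong NK'$ for an extension $N/K$ with a rational place. Now (i) and Lemma~\ref{lem_weil} give $K'\ec N'$, whence $K'\ec F'$.

The implication (vi)$\Rightarrow$(v) is immediate.

(v)$\Rightarrow$(i): Choose $q$ with $K'\subseteq K^{1/q}$. The implication (i)$\Rightarrow$(vi), applied to $K'$, proves $(\mathrm{R4})_{K^{1/q}}$. This property depends only on the isomorphism class of the field, and $K^{1/q}\cong K$.
\end{proof}

\subsection{Growth of the Frobenius exponent}\label{ss_growth}
We now extract finitely generated subfields from the field of Proposition~\ref{prop_hull}.

\begin{proposition}\label{prop_amplify}
Let $X\subseteq\mathbb A^m_K$ be a closed subscheme having a point in some extension of $K$ with a rational place. Then for each $q$ there is an extension $F_q/K$, generated by $mq^e$ elements and having a rational place, such that $X(KF_q^{\,q})\ne\emptyset$.
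\end{proposition}
\begin{proof}
By Proposition~\ref{prop_hull}, there is a point $(x_1,\dots,x_m)\in X(N)$, where $N/K$ is relatively perfect and has a rational place. Let $b_1,\dots,b_{q^e}$ be a basis of $K$ over $K^q$. By (\ref{eq_perfect}) it is also a basis of $N$ over $N^q$. We may therefore write
\[
x_i=\sum_{j=1}^{q^e}b_j\,y_{ij}^{\,q},\qquad y_{ij}\in N.
\]
Let $F_q\subseteq N$ be generated over $K$ by the $y_{ij}$. The rational place of $N$ restricts to one of $F_q$, and each $x_i$ lies in $KF_q^{\,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
The two alternatives exclude each other, and $(\mathrm{R4})_K$ implies that $n_K$ vanishes identically.

Suppose that $(\mathrm{R4})_K$ fails. Then there is a closed subscheme $X\subseteq\mathbb A^m_K$, with $m\ge1$, which has no $K$-point but has a point in an extension with a rational place. Given $n\ge0$, Proposition~\ref{prop_amplify} provides a finitely generated extension $F/K$ with a rational place such that
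\[
\operatorname{trdeg}(F/K)\le mp^{ne},\qquad K\nec KF^{p^n}.
\]
For $r\le n$ the field $KF^{p^r}$ contains $KF^{p^n}$, so $K\nec KF^{p^r}$ as well. Thus $n_K(d)\ge n+1$ whenever $d\ge mp^{ne}$.

Given $d\ge m$, choose $n$ with $mp^{ne}\le d<mp^{(n+1)e}$. Then
\[
p^{n_K(d)}\ge p^{n+1}>(d/m)^{1/e}.\qedhere
\]
\end{proof}

\section{Addendum}\label{s_add}
Proposition~\ref{prop_hull} is false for every field of infinite imperfection degree. This can be seen from the power series of M.~Nagata \cite[Appendix, (E3.1)]{Na}, which is used for a related purpose in \cite{KK}.

\begin{proposition}
Let $a_0,a_1,\ldots\in K$ be $p$-independent, and put $f=\sum_{i\ge0}a_is^{pi}\in K((s))$. If $N$ is any valued field extension of $K((s))$ with residue field $K$, then $f\notin KN^p$.
\end{proposition}
\begin{proof}
Otherwise $f\in K_0N^p$ for some finite extension $K_0$ of $K^p$ inside $K$. Apply Lemma~\ref{lem_constant} to $N^p/K^p$. Since valuations extend uniquely along purely inseparable extensions, it shows that the valued subfield $K_0N^p$ of $N$ has residue field $K_0$.

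The $a_i$ are $p$-independent, so there is a least $i$ with $a_i\notin K_0$. The element
\[
s^{-pi}\Bigl(f-\sum_{j<i}a_js^{pj}\Bigr)
\]
belongs to $K_0N^p$ and has residue $a_i$, a contradiction.
\end{proof}

This example limits the method, and is not a counterexample to (R4). We do not know whether Theorem~\ref{thm_equiv} holds in infinite imperfection degree.

\end{document}
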